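# Curved analogues of invariant operators on almost Grassmannian, Lagrangian and spinorial manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, for every invariant linear differential operator between irreducible bundles on a Grassmannian, a Lagrange Grassmannian or a space of pure spinors, whether it extends to all curved structures of the same type. This happens if and only if its composition with the action of the Lie algebra comes from a homomorphism of semi-holonomic jets. Besides the operators which come from such homomorphisms themselves, this admits only a short list of operators on forms, of orders four, six and nine. The same construction gives analogues of the Paneitz operator, of orders eight and ten, for the two exceptional structures.

## 1. Introduction

An almost Hermitian symmetric (AHS) structure is a curved version of a homogeneous space $G/B$, where $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ and $\mathfrak b=\mathfrak g_0\oplus\mathfrak g_1$. The invariant operators between irreducible bundles on $G/B$ are well understood, see [Boe, Enright, Shelton, 88]. The problem of extending them to curved structures was posed in [Čap, Slovák, Souček, 95, 5.2]. The main construction of that paper (5.7 there) gives a sufficient condition: each $B$-homomorphism defined on a semi-holonomic jet module yields a natural operator. Such operators are now called strongly invariant. The Paneitz operator shows that the condition is not necessary.

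Strong invariance is known for the operators in the BGG sequences, see [Čap, Slovák, Souček, 01] and [Calderbank, Diemer, 01]. It was decided for conformal structures in [Eastwood, Slovák, 97], and studied for $E_6$ in [Sawon, 99] and for Grassmannians in [Slovák, Souček, 24]. Less is known about the other operators. The conformal powers of the Laplacian were settled in [Graham, Jenne, Mason, Sparling, 92], [Graham, 92] and [Gover, Hirachi, 04]. For Grassmannian structures of type $(2,q)$, the fourth order operators on forms were constructed in the torsion-free case in [Gover, Slovák, 99]. They are not strongly invariant [Návrat, 14], and the first of them was extended to arbitrary torsion in [Návrat, 15].

We replace the sufficient condition by a necessary and sufficient one for the Grassmannian, Lagrangian and spinorial series, and we solve it explicitly. There is no restriction on the dimension, the order, the infinitesimal character or the torsion. For $E_6$ and $E_7$ we construct one operator each, but we do not give a classification. Conformal structures appear only as low dimensional members of the three series.

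Several tools are borrowed. Linearization at the flat structure is the method of [Gover, Hirachi, 04]. Curved translation goes back to [Eastwood, Rice, 87], and splitting by central elements follows [Čap, Souček, 07]. The cup diagrams are those of [Brundan, Stroppel, 11] and [Lejczyk, Stroppel, 13]. The transposition in 3.4 is an instance of the familiar duality between orthogonal and symplectic tensors.

Section 2 contains the definitions and the results. In Section 3 we derive a necessary condition from the first variation of a curved analogue. Section 4 shows that holonomic jets suffice in low orders. In Section 5 we determine the operators which satisfy the necessary condition, and in Section 6 we construct their curved analogues.

## 2. Strong invariance and the main theorem

**2.1. Notation.** We assume that the complexification of $\mathfrak g$ is simple, and we complexify in all algebraic arguments. Everything is local, so we ignore coverings. A *module* is a finite dimensional complex $\mathfrak b$-module which is semisimple over $\mathfrak g_0$. The *degree* of an irreducible constituent is the eigenvalue of the grading element. The constituents of $U$ of degree at least $d$ form a submodule $U^{\ge d}$.

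Let $\Gamma(V)$ denote the local sections of the associated bundle on $G/B$. An *operator* $D:V\to W$ is a $\mathfrak g$-invariant linear differential operator $\Gamma(V)\to\Gamma(W)$. Equivalently, it is a $\mathfrak b$-map
$$W^*\to M(V)=U(\mathfrak g)\otimes_{\mathfrak b}V^*.$$
For a finite dimensional $\mathfrak g$-module $\mathbb F$ we have $\Gamma(\mathbb F\otimes V)=\mathbb F\otimes\Gamma(V)$. In particular, the action of $\mathfrak g$ on sections is a first order operator $\mathsf{act}:\mathfrak g\otimes V\to V$.

A *curved analogue* of $D$ is a natural linear operator on all AHS structures of the given type which equals $D$ on the flat ones. We require it to be a universal polynomial in the iterated invariant differentials of the section and of the curvature of the canonical Cartan connection. The non-existence proofs use only smooth dependence on a finite jet of the structure.

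Let $\hat{\mathfrak g}$ be the Lie algebra generated by the vector space $\mathfrak g$, subject only to those bracket relations in which one argument lies in $\mathfrak b$. It is the sum of $\mathfrak b$ and the free Lie algebra on $\mathfrak g_{-1}$. As a $\mathfrak b$-module, $\hat{\mathfrak g}=\mathfrak g\oplus\mathfrak r$, where the ideal $\mathfrak r$ is spanned by the Lie words of length at least two. Each Cartan connection $\omega$ on a principal bundle $P$ defines an action of $\hat{\mathfrak g}$ on $P$ by $X\mapsto\omega^{-1}(X)$.

The space $\bar M(V)=U(\hat{\mathfrak g})\otimes_{\mathfrak b}V^*$ is dual to the semi-holonomic jets, see [Eastwood, Slovák, 97]. An operator is *strongly invariant* if it lifts to a $\mathfrak b$-map $W^*\to\bar M(V)$.

**2.2. The height.** Fix a Borel subalgebra in $\mathfrak b$. We label an irreducible module $V$ by $\Lambda_V$, the highest weight of $V^*$ plus $\rho$. For the Grassmannian structures, the label is
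$$(\Lambda_1>\dots>\Lambda_p\mid\Lambda_{p+1}>\dots>\Lambda_{p+q}),$$
up to a common constant. For the Lagrangian and spinorial ones it is $(\Lambda_1>\dots>\Lambda_n)$.

If $D:V\to W$ has positive order, the two labels are conjugate under the integral Weyl group. The entries may then be taken all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. The *height* of $D$ is
$$\max_t\bigl(\#\{i:\Lambda_{V,i}>t\}-\#\{i:\Lambda_{W,i}>t\}\bigr),$$
where only $i\le p$ is counted in the Grassmannian case. Multiples of the identity have height zero.

Put $h_0=1$ in the Grassmannian case and $h_0=2$ in the other two. The height is at most $h_0$ if and only if $\Lambda_{W,i}\ge\Lambda_{V,i+h_0}$ for all relevant $i$.

**2.3. The exceptional operators.** Write the cotangent bundle as $E\otimes E'$, $\Lambda^2E$ or $S^2E$, respectively. The following operators between components of the exterior forms, and their formal adjoints, are called *exceptional*.

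* *Grassmannian, order four.* The operator from functions to $S_{(2,2)}E\otimes S_{(2,2)}E'$. If one of the factors, say $E$, has rank two, also all the operators
$$S_{(l,l)}E\otimes S_{(2^l)}E'\to S_{(l+2,l+2)}E\otimes S_{(2^{l+2})}E'.$$
* *Spinorial, orders six, nine and nine.* The operators $S_\lambda E\to S_\mu E$ for
$$\emptyset\to(3^4),\qquad (2^3)\to(5^3,3^3),\qquad (3^4)\to(6^3,3^4).$$
* *Lagrangian, orders six, nine and nine.* The same with transposed diagrams,
$$\emptyset\to(4^3),\qquad (3^2)\to(6^3,3^2),\qquad (4^3)\to(7^3,3^3).$$

They exist on $G/B$ whenever the two bundles are non-zero, cf. [Boe, Enright, Shelton, 88].

**2.4. Theorem.** *Let $D\ne0$ be an operator between irreducible bundles of Grassmannian, Lagrangian or spinorial type. The following conditions are equivalent.*

1. *$D$ has a curved analogue.*
2. *$D\circ\mathsf{act}$ is strongly invariant.*
3. *$D$ has height at most $h_0$, or $D$ is exceptional.*

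*The operator $D$ itself is strongly invariant if and only if its height is at most $h_0$. The exceptional operators have greater height.*

**2.5. Theorem.** *For the AHS structures of types $E_6$ and $E_7$, the operator on functions of order $8$, respectively $10$, has a curved analogue.*

## 3. The first variation

**3.1. Definition.** An operator $D:V\to W$ is *gaugeable* if there is a $\mathfrak g$-invariant bidifferential operator $\Theta:\Omega^1\times\Gamma(V)\to\Gamma(W)$ with
$$\Theta(df,s)=[D,f]s=D(fs)-fDs.$$

Strongly invariant operators are gaugeable. Indeed, let $\omega$ be the Maurer–Cartan form and $A\in\Omega^1$. The operators $\omega^{-1}(X)+tA(\omega^{-1}(X))$ satisfy the relations of $\hat{\mathfrak g}$, and for $A=df$ they arise by conjugation with $e^{tf}$. Substituting them into a lift of $D$ and differentiating at $t=0$ gives $\Theta$.

Both classes are closed under sums, compositions and twisting by $\mathbb F$.

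**3.2. Translations.** By symmetrization, each central element $z\in U(\mathfrak g)$ has a $\mathfrak b$-invariant lift to $U(\hat{\mathfrak g})$. The resulting strongly invariant operator preserves submodules, and it acts on each constituent by the same scalar as $z$.

Take a high power of the lift of the projector onto an infinitesimal character $\chi$. If $V$, of degree $d$, is the only constituent of character $\chi$ in $U^{\ge d}$, this gives a strongly invariant inclusion $V\to U$. If it is the only one in $U/U^{>d}$, we get a strongly invariant projection $U\to V$.

Consequently, if a translation functor $T$ takes $V$ and $W$ to irreducible modules, then $TD$ inherits strong invariance and gaugeability from $D$.

**3.3. Removing entries.** Existence, strong invariance and gaugeability are statements about highest weight vectors of weight $\Lambda_W-\rho$ in
$$M(V),\qquad \bar M(V),\qquad M(\mathfrak g_1)\otimes M(V).$$
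Suppose that $\Lambda_V-\Lambda_W$ involves only the simple roots of a standard Levi subalgebra $\mathfrak l$. Then all vectors of this weight lie in the corresponding modules for $\mathfrak l$, and the other simple root vectors annihilate them. So all three properties are the same for $\mathfrak g$ and $\mathfrak l$. Thus we may add or remove a common first entry, and in the Grassmannian case also a common last entry.

The formal adjoint interchanges the two labels, changes their signs and reorders them. It preserves the height and gaugeability. So gaugeability survives the removal of a common largest or smallest entry from any block.

**3.4. Transposition.** In the Lagrangian and spinorial cases, $V$ and $W$ are $S_\lambda E$ and $S_\mu E$ twisted by the same power of the determinant. For a constant $c$, the entries of $\Lambda_V$ are $c+j-\lambda_j$, respectively $c+j-1-\lambda_j$.

**Lemma.** *The Lagrangian data $(\lambda,\mu,c)$ and the spinorial data $(\lambda^t,\mu^t,-c)$ have isomorphic spaces of operators. The isomorphism preserves strong invariance, gaugeability and height.*

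*Proof.* By 3.3 we may take $n$ arbitrarily large. Up to the twist, the three modules in 3.3 are polynomial functors of $E^*$. The action of $\mathfrak g_1$ is composed of permutations of the factors $\mathfrak g_{-1}$ and of the map
$$X\otimes w\mapsto\sum X_\alpha\otimes[Z^\alpha,X]w,$$
with dual bases $X_\alpha$, $Z^\alpha$. This map is the split Casimir of $\mathfrak{gl}(E)$. So it is a multiple of $2c-\Sigma$, where $\Sigma$ is the sum of the transpositions of a factor of $X$ with a factor of $w$.

Multiply every permutation by its sign. This transposes all diagrams and changes the sign of $\Sigma$. It fixes the permutations of the factors $\mathfrak g_{-1}$, which are even. Hence it identifies the linear equations in the two cases.

Finally, the infinite sets $\{c+j-\lambda_j\}$ and $\{c+1-j+\lambda^t_j\}$ are complementary in $c+\mathbb Z$. This gives the equality of heights. ∎

**3.5. Proposition.** *Let $V$ and $W$ be irreducible, and exclude the projective structures. If $D:V\to W$ has a curved analogue, then $D\circ\mathsf{act}$ is gaugeable. Whenever $D\circ\mathsf{act}$ is gaugeable, the following hold.*

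1. *If the infinitesimal character is non-trivial, then $D$ is gaugeable.*
2. *If it is trivial, then every translate of $D$ onto a wall is gaugeable.*

*Proof.* Let $R_X$ be the right invariant vector field of $X\in\mathfrak g$. For small $t$, the form $\omega+tA\otimes\omega(R_X)$ is locally a Cartan connection. It defines an AHS structure on the fixed principal bundle $G/\exp\mathfrak g_1$. So the curved analogue gives operators $D_t$ between fixed bundles, and we put
$$\Xi(A,X\otimes s)=\tfrac{d}{dt}\big|_0D_ts.$$
This is an invariant bidifferential operator. We have $\mathcal L_{fR_X}\omega=df\otimes\omega(R_X)$ and $X\cdot s=-R_Xs$. Thus naturality under the flow of $fR_X$ gives
$$\Xi(df,X\otimes s)=[D,f]\,X\cdot s.$$
Since $\mathsf{act}$ is gaugeable, the existence of such a $\Xi$ is equivalent to the gaugeability of $D\circ\mathsf{act}$.

Now let $z$ be a central element which annihilates $\mathbb F$. It acts on $\mathbb F\otimes\Gamma(V)$ by an invariant element of $\operatorname{End}\mathbb F\otimes\mathfrak gU(\mathfrak g)$. By complete reducibility, this is the image of an invariant element $\sum X_i\otimes u_i$ of $\mathfrak g\otimes\operatorname{End}\mathbb F\otimes U(\mathfrak g)$. The invariant operator
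$$(A,S)\mapsto\sum(1\otimes\Xi)(A,X_i\otimes u_iS)$$
takes $(df,S)$ to $[1\otimes D,f]\,zS$.

If $\chi$ differs from the character of the irreducible module $\mathbb F$, we can choose $z$ to act as the identity on the $\chi$-component. Together with 3.2, this proves (2). The case $\mathbb F=\mathbb C$ is (1). ∎

## 4. Holonomic jets of low orders

**4.1. The critical order.** Put $a=2,1,4,6,8$ for the Grassmannian, Lagrangian, spinorial, $E_6$ and $E_7$ structures. Put $N=a+2$, except that $N=6$ in the Lagrangian case.

We recall from [Faraut, Korányi, 90] that $S(\mathfrak g_1)$ is the sum of irreducible modules $S^\nu$ indexed by partitions. The dual of $S^\nu$ has highest weight $-\sum\nu_i\gamma_i$. Here the $\gamma_i$ are strongly orthogonal long roots with $\langle\rho,\gamma_i^\vee\rangle=1+a(i-1)$. So the Casimir eigenvalue of $S^\nu$ is proportional to
$$c(\nu)=\sum_i\nu_i\bigl(\nu_i-1-a(i-1)\bigr).$$

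Let $\mathcal X$ be the space of polynomials on the big cell $\mathfrak g_{-1}$ modulo constants, and let $\mathcal Y$ be the space of polynomial one-forms.

**4.2. Lemma.** *There is a $\mathfrak b$-map $\varrho:\mathcal Y\to\mathcal X/\mathcal X^{>N-2}$ such that $\varrho\circ d$ is the projection.*

*Proof.* Put $Q=\mathcal Y/d\mathcal X$. The obstruction vanishes if $H_1(\mathfrak g_1,Q)$ contains no $S^\nu$ with $i=|\nu|\le N-2$. By the theorems of Casselman–Osborne and Kostant, such an $S^\nu$ would occur in $\Lambda^i\mathfrak g_1$ and satisfy $c(\nu)=0$. Moreover $i\ge3$, since $Q$ starts in degree two.

Pairing a sum of $i$ distinct roots with $\gamma_1^\vee$ gives $2\nu_1\le i+1$. So $t=i-\nu_1$ satisfies $t\ge\max(1,\nu_1-1)$. If $i\le a$, then
$$c(\nu)\le\nu_1(\nu_1-1)+t(t-1-a)\le\nu_1(\nu_1-1)-t(\nu_1+1)<0.$$
In the Lagrangian case the candidates are $(2,1)$, $(1^3)$, $(2,2)$, $(2,1,1)$ and $(1^4)$, with $c(\nu)=1,-3,2,-1,-6$. ∎

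**4.3. Proposition.** *The projection $U(\hat{\mathfrak g})\to U(\mathfrak g)$ has a $U(\mathfrak b)$-bimodule section $\tau$ over $U_{\le N-2}(\mathfrak g)U(\mathfrak b)$. In particular, all operators of order at most $N-2$ are strongly invariant.*

*Proof.* Let $\hat G\to G$ be the corresponding map of formal groups. Consider its sections $\tau$ with $\tau(e)=e$ and $\tau(gb)=\tau(g)b$. Any two of them differ by a left factor $\exp\xi$, where $\xi$ is an $\mathfrak r$-valued formal function on $G/B$ vanishing at the origin.

Write $\tau^{-1}d\tau=\omega+\beta$ according to $\hat{\mathfrak g}=\mathfrak g\oplus\mathfrak r$. The form $A_\tau=\operatorname{Ad}(\tau)\beta$ descends to $G/B$. If $\xi$ starts in degree $j$, the factor $\exp\xi$ changes $A_\tau$ by $d\xi$ plus terms of degree greater than $j$. So the equation $\varrho(A_\tau)=0$ can be solved degree by degree, and it determines the $(N-2)$-jet of $\tau$ uniquely.

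The equation is invariant under conjugation by $B$, hence so is this jet. The induced map on distributions at $e$ is the required section. ∎

Since $\tau$ commutes with the grading element, it maps $S^i\mathfrak g_{-1}$ into $\otimes^i\mathfrak g_{-1}$.

## 5. The gaugeable operators

Until 5.7 the structure is Grassmannian or spinorial.

**5.1. Words.** List the entries of a label in increasing order, using their absolute values in the spinorial case. A value which occurs twice is a *cross*. Every other value gives a letter: $+$ for an entry of the first block, respectively a positive entry, and $-$ otherwise. The letters form the *word* of the module.

We write $x$ for the word of the source and $y$ for that of the target. In the spinorial case, an entry $0$ gets signs such that $x$ and $y$ have the same parity of minus signs.

The usual rules for translation functors [Humphreys, 08, Chapter 7] read as follows.

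* Translation within a facet changes only the values. In the spinorial case we may thus assume that they are half-integers. We may also reverse the first letter of both words, if no cross precedes it.
* A cross can be moved past a neighbouring letter. This translation and its adjoint take irreducible modules to irreducible ones, so they are bijective on operators.
* Call an adjacent pair ${-}{+}$ an *ascent* and ${+}{-}$ a *descent*. The translation $T$ onto the wall between two letters turns either pair into a cross, and it kills the other words. In the spinorial case the first two letters have a second wall, with ascent ${+}{+}$ and descent ${-}{-}$.
* Let $\theta=T'T$ be the wall crossing functor. It takes a surviving word to an extension, with the descent as subobject and the ascent as quotient. The inclusion and the projection are the adjunction maps.

By 3.2, existence, strong invariance and gaugeability depend only on the two words. We always move the crosses to the right end.

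**5.2. Lemma.** *Let $D:V_x\to V_y$ be non-zero, and let $x$ have an ascent or $y$ a descent at some wall. Then both words survive there and $TD\neq0$. So deleting the pair from both words gives a non-zero operator, which is gaugeable if $D$ is.*

*Proof.* Either $\theta V_x\to V_x$ is surjective or $V_y\to\theta V_y$ is injective. Hence $\theta D\ne0$. ∎

**5.3. Cups.** Join an adjacent pair ${+}{-}$ of $y$ by a *cup*, delete it, and repeat. The remaining word has the form ${-}\cdots{-}{+}\cdots{+}$. In the spinorial case, go on joining its first two letters by a *dotted* cup as long as they are ${-}{-}$. A cup is *inside* another one if it is nested in it, or if the other one is dotted and lies to its right.

The next lemma is the part of the known flat classification that we need.

**Lemma.** *A non-zero operator $V_x\to V_y$ is unique up to a factor. The word $x$ arises from $y$ by flipping some cups, i.e. by reversing both their letters. Each cup inside a flipped cup is flipped.*

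*Proof.* Delete all cups successively by 5.2. This is injective on operators. At the end the target has the least degree in its infinitesimal character, so the operator is a multiple of the identity. This proves the first two claims.

If the third fails, some flipped cup has an unflipped cup which is maximal among those inside it. Delete all other cups inside it. After reversing the first letter if necessary, we find four adjacent letters with
$$(x,y)=({-}{+}{-}{+},\ {+}{+}{-}{-})\quad\text{or}\quad({-}{-}{+}{+},\ {-}{-}{-}{-}).$$
In both cases $x$ has an ascent at which $y$ does not survive, contrary to 5.2. ∎

In the count defining the height, a flipped cup contributes $1$ between its ends. A flipped dotted cup also contributes $2$ to the left of its left end. So the height exceeds $h_0$ exactly if there are $h_0+1$ nested flipped cups, or a flipped dotted cup has another cup wholly to its left.

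**5.4. Proposition.** *Operators of height at most $h_0$ are strongly invariant.*

*Proof.* A flipped dotted cup must start at the first letter, and reversing that letter removes the dot. So $x$ and $y$ differ in disjoint segments
$$x={-}({-}{+})^j{+},\qquad y={+}({+}{-})^j{-},$$
with $j=0$ in the Grassmannian case. We first construct a non-zero strongly invariant operator for a single segment, with arbitrary letters around it.

For $j=0$, translate to consecutive values. Then $W\subset\mathfrak g_1\otimes V$ and the Casimir eigenvalues agree, so there is a first order operator.

For $j=1$, delete the middle pair. By adjunction, the case $j=0$ gives a non-zero map $V_x\to\theta V_y$. Its projection to the quotient ${+}{-}{+}{-}$ vanishes by 5.2, so it has values in $V_y$. At consecutive values its order is $4=N-2$, and 4.3 applies.

For $j\ge2$, the word $x$ has a descent and $y$ an ascent between the last two inner cups. Deleting this pair gives the case $j-1$. Translate that operator out of the wall and form
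$$V_x\to\theta V_x\to\theta V_y\to V_y.$$
This is strongly invariant by 3.2, and the first two arrows have a non-zero composition by adjunction. If the whole composition vanished, we would get a non-zero operator from $V_x$ to the subobject of $\theta V_y$. But $x$ has an ascent ending at the first letter of the pair, where the word of that subobject reads ${+}{+}$. This contradicts 5.2.

Finally, compose the operators of all segments and delete all flipped cups, innermost first. For each factor, every deleted pair is an ascent of its source or a descent of its target. So each factor becomes an isomorphism, and the composition is non-zero. Uniqueness finishes the proof. ∎

**5.5. Lemma.** *If the height exceeds $h_0$, the deletions of 5.2 lead to one of the following pairs, up to reversing the first letter in the spinorial case. Each of $u$, $v$ consists of equal letters.*

* (a) *Grassmannian: $x=u{-}{-}{+}{+}v$, $y=u{+}{+}{-}{-}v$.*
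* (b) *Spinorial: $x={+}{+}{+}{+}v$, $y={-}{-}{-}{-}v$.*
* (c) *Spinorial: $x=u{-}{-}{-}{+}{+}{+}v$, $y=u{+}{+}{+}{-}{-}{-}v$, where $u$ has at most one letter.*

*Proof.* Suppose that the last flipped dotted cup has a cup wholly to its left. Keep this dotted cup, the cup ending just before it, and the later dotted cups, which are not flipped. Deleting all other cups gives (b).

Otherwise we may assume that no dotted cup is flipped. Choose $h_0+1$ successively nested flipped cups, starting with an outermost flipped one. Delete all other undotted cups which do not enclose them. This gives (a) or (c).

Finally, delete adjacent unequal letters in $u$ and $v$. In case (c), the first two letters of $u$ can always be deleted. ∎

**5.6. Proposition.** *The operators in 5.5 are not gaugeable.*

*Proof.* By 3.3 we may remove the crosses and $v$, and in case (a) also $u$. Then we translate to the trivial infinitesimal character. Suppose that $\Theta$ exists.

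In cases (a) and (b), $D$ maps functions to top forms, and $D1=0$. So $A\mapsto\Theta(A,1)$ is a non-zero operator from one-forms to top forms. These are the two pairs of words excluded in the proof of 5.3.

In case (c), $D$ is a ninth order operator from 2.3, with $n=6$ or $n=7$. We use the split real form. Write $E=E_+\oplus E_0\oplus E_-$ with dimensions $3$, $n-6$, $3$, and let $\gamma\in\mathfrak g_0$ act by $1,0,-1$. Divide the linear coordinates on $\mathfrak g_{-1}$ into $z_+,z_0,z_-$ by the sign of their $\gamma$-weight. Let $dz_+,dz_0,dz_-$ be the wedge products of their differentials. Then $dz_+$ and $dz_+\wedge dz_0$ are highest weight vectors of $V$ and $W$.

The centralizer $\mathfrak l$ of $\gamma$ acts by vector fields of weight zero. So it preserves $\{z_+=0\}$, $\{z_-=0\}$, and the projection of the latter onto their intersection $Z$. Here $Z$ is the big cell of the Grassmannian with $p=q=3$ and cotangent space $E_+\otimes E_-$. In particular, the current $s=\delta(z_+)\,dz_+$ is an $\mathfrak l$-invariant distributional section of $V$.

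Restrict $\Theta(A,s)$ to $\{z_-=0\}$ and integrate over $z_+$. This defines an $\mathfrak l$-invariant differential operator $\Psi$ from one-forms near $Z$ to top forms on $Z$. For $f=f(z_0)$ we get
$$\Psi(df)=\pm\, p(\partial)f\,dz_0.$$
Here $p(\xi)$, for $\xi\in E_+\otimes E_-$, is the coefficient of the top form $\sigma_D(\xi)dz_+\wedge dz_-$, and $\sigma_D$ is the symbol.

We claim that $p\ne0$. Let $\xi$ have rank six. It lies in the open $GL(E)$-orbit, so $\sigma_D(\xi)\ne0$. The word $x$ has a single descent, so a single component $V'$ of the forms is mapped into $V$ by $d$. Lemma 5.3 gives $D\circ d=0$ on $V'$. The same holds for the formal adjoint, which also maps $V$ to $W$.

Thus $(\phi,\psi)\mapsto\sigma_D(\xi)\phi\wedge\psi$ is a non-zero $Sp(6)$-invariant bilinear form on $V/(\xi\wedge V')$. By Weyl's description of trace-free tensors [Fulton, Harris, 91, §17.3], this quotient is irreducible, of highest weight $(2,2,2)$ or $(3,3,3)$. For $n=7$ one first restricts to $GL(6)$ and notes that diagrams with four rows have no trace-free part. The classes of $dz_+$ and $dz_-$ are its highest and lowest weight vectors. Hence $p(\xi)\ne0$, and so $\Psi\ne0$.

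Now filter the one-forms by their order of vanishing along $Z$, and refine to irreducible quotients. Then $\Psi$ induces a non-zero operator from an irreducible bundle on $Z$ to the top forms. The centre of $\mathfrak l$ acts trivially on this bundle, so it is a constituent of some
$$S^i(\Lambda^2E_+)\otimes S^j(\Lambda^2E_-)\otimes\Lambda^2(E_+\oplus E_-).$$
It has positive degree, and its diagram for $E_+$ is $(i,i,0)$ with at most one box added in each row. But by 5.3 the only possible sources of positive degree have the diagrams $(3,1,1)$, $(3,3,2)$ and $(3,3,3)$. This is a contradiction. ∎

**5.7. The Lagrangian words.** For the trivial infinitesimal character, the Lagrangian entries are $\pm1,\dots,\pm n$. By 3.4, the transposed label has the same entries, together with $0$ and further positive ones. We take its first $n+1$ letters as the word.

Translation onto a wall again deletes a pair of letters, and 5.2 holds with the same proof. The only difference is that the two walls of the first pair merge into one, at which every word survives.

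**5.8. Corollary.** *In all three series, an operator $D$ of height greater than $h_0$ is not gaugeable. If $D\circ\mathsf{act}$ is gaugeable, then such a $D$ is exceptional.*

*Proof.* The first claim follows from 5.5, 5.6 and 3.4. For the second, 3.5 shows that the infinitesimal character is trivial and that all translates onto walls are gaugeable. So no deletion can occur in 5.5, and the words already have one of the forms listed there. These are the operators of 2.3. ∎

## 6. The construction of the exceptional operators

**6.1. A resolution of the holonomic jets.** Consider the differential graded Lie algebra with $\hat{\mathfrak g}$ at level zero, a copy of $\mathfrak r$ at level one, and the inclusion as differential $\partial$. Its enveloping algebra is $\mathbb U=U(\hat{\mathfrak g})\otimes\Lambda\mathfrak r$. Let $\mathbb K\subset\mathbb U$ be generated by the two copies of $\mathfrak r$. Symmetrization shows:

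$(*)$ The maps $\mathbb U\to U(\mathfrak g)$ and $\mathbb K\to\mathbb C$ are homotopy equivalences, equivariantly for the adjoint action of $\mathfrak b$.

The complex $\mathbb M(V)=\mathbb U\otimes_{\mathfrak b}V^*$ resolves $M(V)$ and begins with $\bar M(V)$. Put
$$\mathcal S(V,W)=\operatorname{Hom}_{\mathfrak b}(W^*,\mathbb M(V))=\operatorname{Hom}_{\mathbb U}(\mathbb M(W),\mathbb M(V)).$$
We compose these morphisms in the same order as operators. For $k\ge1$, let $\mathcal H_k(V,W)=H_k\mathcal S(V,W)$. Let $\mathcal H_0(V,W)\subset H_0\mathcal S(V,W)$ consist of the classes whose flat operator is zero.

We also admit as objects the summands defined by homotopy idempotents. The constituents of a summand are those in the image of the induced projector on the associated graded module.

**6.2. Lemma.** *Let the constituents of $X$ have degrees at least $d$, and those of $Y$ at most $d'$. If $d'-d\le N+2k$, then $\mathcal H_k(X,Y)=0$.*

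*Proof.* Let $X$ and $Y$ be summands of modules $U$ and $U'$. High powers of the two idempotents factor through $U^{\ge d}$ and $U'/U'^{>d'}$. So we may assume that $X$ and $Y$ are modules. Only elements of $\mathbb M(X)$ of length at most $N+2k$ in the letters $\mathfrak g_{-1}$ are then involved.

By 4.3 and the Poincaré–Birkhoff–Witt theorem, $m\otimes w\otimes v\mapsto\tau(m)w\otimes v$ is an injective $\mathfrak b$-equivariant chain map
$$U_{\le N-2}(\mathfrak g)U(\mathfrak b)\otimes_{\mathfrak b}(\mathbb K\otimes X^*)\to\mathbb M(X).$$
At level $k+1$, elements of $\mathbb K$ have length at least $2k+2$. So the image contains all elements of level $k+1$ and length at most $N+2k$. By exactness it contains all the relevant cycles of level $k$. Now apply the equivariant contraction of $\mathbb K$. ∎

**6.3. Lemma.** *The homotopy category $H_*\mathcal S$ splits according to infinitesimal characters. The translation functors act on it, and their adjunctions and direct sum decompositions remain valid.*

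*Proof.* Since $\mathbb M(\mathbb F\otimes V)=\mathbb F^*\otimes\mathbb M(V)$, twisting by $\mathbb F$ is a functor, biadjoint to twisting by $\mathbb F^*$. On modules annihilated by a given ideal of the centre, all natural transformations between such functors come from invariant elements
$$z\in\operatorname{Hom}(\mathbb F_2^*,\mathbb F_1^*)\otimes U(\mathfrak g),$$
see [Bernstein, Gelfand, 80].

By $(*)$, $z$ has a $\mathfrak b$-invariant lift $\bar z$ to $R=\operatorname{Hom}(\mathbb F_2^*,\mathbb F_1^*)\otimes\mathbb U$, unique up to a boundary. It acts on $\mathbb F_2^*\otimes\mathbb M(V)$ and commutes with all morphisms in the variable $V$. Its restriction to the generators defines $z_V\in\mathcal S_0$. It suffices to show that $z_V$ is $\mathfrak b$-equivariantly homotopic to the action of $\bar z$, for then $z\mapsto z_V$ is natural and multiplicative up to homotopy.

So we need a $U(\mathfrak b)$-bimodule map $h:\mathbb U\to R$ with $\partial h+h\partial=[\,\cdot\,,\bar z]$, where $\mathbb U$ acts diagonally on $R$. This commutator vanishes on $\mathfrak b$ and has zero flat image. By $(*)$, we can define $h$ equivariantly on $\mathfrak g/\mathfrak b$. By the definition of $\hat{\mathfrak g}$, it extends to a derivation on $U(\hat{\mathfrak g})$. Then we define $h$ on $\Lambda^k\mathfrak r$ inductively, again by $(*)$, and put $h(uw)=h(u)w+uh(w)$ for $u\in U(\hat{\mathfrak g})$ and $w\in\Lambda^k\mathfrak r$. ∎

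**6.4. A criterion for existence.** Put $V^j=\Lambda^j\mathfrak g\otimes V$ and $m=\dim\mathfrak g$. From the Koszul resolution of the trivial $\hat{\mathfrak g}$-module we form the complex
$$\mathbb T=U(\hat{\mathfrak g})\otimes_{\mathfrak b}(\Lambda\hat{\mathfrak g}\otimes V^*).$$
Its homology is $H_*(\mathfrak b,V^*)$, so it is exact above $\dim\mathfrak b$. The same holds for its flat version, built from $\mathfrak g$.

Using $\Lambda\hat{\mathfrak g}=\Lambda\mathfrak g\otimes\Lambda\mathfrak r$ and $\Lambda^{m-j}\mathfrak g\cong(\Lambda^j\mathfrak g)^*$, we get
$$\mathbb T_{m+i}=\bigoplus_j\mathbb M_{j+i}(V^j).$$
The differential is the sum of $\partial$ and of morphisms $\partial_1\in\mathcal S_0(V^j,V^{j-1})$ and $\partial_2\in\mathcal S_1(V^j,V^{j-2})$. Up to sign, $\partial_1$ is the first order lift of the Lie algebra boundary operator on $\Lambda\mathfrak g\otimes\Gamma(V)$. The term $\partial_2$ comes from the component $\Lambda^2\mathfrak g\to\mathfrak r$ of the bracket.

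**Proposition.** *Suppose there are $\Phi_j\in\mathcal S_{j-1}(V^j,W)$ such that $\Phi_0=0$, $\Phi_1$ lifts $D\circ\mathsf{act}$, and*
$$\partial\Phi_j\pm\Phi_{j-1}\partial_1\pm\Phi_{j-2}\partial_2=0\qquad(j\ge2),$$
*with the signs of the differential of $\mathbb T$. Then $D$ has a curved analogue.*

*Proof.* The $\Phi_j$ form a $\mathfrak b$-map from $W^*$ to the cycles in $\mathbb T_{m-1}$. By exactness, this is a $\mathfrak b$-map from $W^*$ to $\mathbb T_m$ modulo boundaries. By exactness of the flat complex, its projection to $M(V)$ is $\pm D$.

Let $\omega$ be a Cartan connection on $P$, and let $s$ be an equivariant $V$-valued function. The form $s\det\omega$ is equivariant, and it is closed because it has top degree. Evaluate it on the vector fields defined by $\hat{\mathfrak g}$, and differentiate the resulting functions along $U(\hat{\mathfrak g})$. This gives a $\mathfrak b$-map $\mathbb T_m\to C^\infty(P)$ which vanishes on boundaries.

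The composition of the two maps is a section of the bundle $W$. It is polynomial in the invariant differentials of $s$ and of the curvature. In the flat case $\mathfrak r$ acts trivially, and we get $\pm Ds$. ∎

By the usual induction, the obstruction to finding $\Phi_j$, for $j\ge2$, is a class in $\mathcal H_{j-2}(V^j,W)$.

**6.5. The first step.** From now on the infinitesimal character is trivial. We use the following facts from [Bernstein, Gelfand, 80].

* The component of $\mathbb F\otimes{-}$ with trivial character is a sum of indecomposable projective functors. The identity occurs $\dim\mathbb F^{\mathfrak g}$ times.
* Every other summand $\theta$ satisfies $\theta_t\theta\cong\theta\oplus\theta$ for some wall $t$.
* For $\mathbb F=\mathfrak g$, the summands are the wall crossing functors $\theta_t$.
* For adjacent nodes $t,t'$ of the Dynkin diagram, $\theta_t$ is a summand of $\theta_t\theta_{t'}\theta_t$.

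On $\theta_tV$, the map $\mathsf{act}$ is a multiple of the adjunction map. So $D\circ\mathsf{act}$ is strongly invariant as soon as all translates $T_tD$ are.

Let $D$ be one of the operators displayed in 2.3. Its source has a single ascent, at a wall $g$. The operator $T_gD$ has height at most $h_0$, so it is strongly invariant by 5.4 and 3.4. At a descent $t$, the map $\theta_tV\to V$ factors through $d$, and $D\circ d=0$ by 5.3. So $T_tD=0$ for all $t\ne g$.

For the operators in 2.5, the functions survive only at the wall $g$ of the crossed node. Then $T_gD$ has order at most $N$ and acts on the line bundle with label $\rho-\varpi_g$, where $\varpi_g$ is the fundamental weight. By [Faraut, Korányi, 90], the operators of positive order on this bundle have order $a$ or $3a$. So 4.3 applies.

In all cases we choose a lift $\Phi_1$ which factors through the summand $\theta_gV$.

If $V$ is trivial, we are already done. Indeed, all constituents with trivial character have non-negative degree, and $W$ has degree $N$. So all obstruction groups vanish by 6.2 and 6.3. **This proves Theorem 2.5** and the existence of the exceptional operators on functions.

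**6.6. The higher steps.** For the remaining operators, number the letters from $0$, and let gap $c$ lie between the positions $c-1$ and $c$. We name walls by their gaps. Let $m_x(c)$ be the number of minus signs of $x$ at positions $\ge c$.

Up to a constant, the degree of $V_x$ is $\sum_cm_x(c)$. The *distance* $\sum_c|m_x(c)-m_{x'}(c)|$ is half the $\ell^1$-distance of the labels. So the constituents of $V^j$ with trivial character lie within distance $j$ of $x$.

Let $X=\theta V$ be a summand of $V^j$ with $\theta_t\theta\cong\theta\oplus\theta$. Its constituents come in pairs which differ at $t$. One member $x'$ of each pair lies within distance $j-1$ of $x$.

Let $t=t_1,\dots,t_r$ be the path in the Dynkin diagram to the last gap, and put $S=T_{t_r}\theta_{t_{r-1}}\cdots\theta_{t_1}$. By 6.3 and 6.5, $\mathcal H_k(X,W)$ is a direct summand of $\mathcal H_k(SX,SW)$. In particular, it vanishes if $y$ does not survive at $t$. Otherwise $S$ deletes the pair at $t$ and puts a cross at the right end, and the differences of degrees become
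$$L=\sum_{c\ne t,\,t+1}\bigl(m_y(c)-m_{x'}(c)\bigr).$$
By 6.2, the obstruction group for $X$ vanishes if $L\le N+2j-4$ for all $x'$.

*Order four.* Here $x={-}^k{-}{-}{+}{+}{-}^l$, and $m_y-m_x$ has the values $1,2,1$ around $g$. The word $y$ survives only at $g$ and $g-2$. In both cases $L\le3+(j-1)\le2j$.

*Order nine.* Here $x={-}^g{+}{+}{+}{+}^l$ with $g=3$ or $g=4$, and $m_y-m_x$ has the values $1,2,3,2,1$ around $g$. We need $L\le2j+2$. The word $y$ survives at no more than three gaps.

* At $t=g$ we have $L\le4+(j-1)$.
* At $t=g+3$, the word $x'$ has a minus sign at a position $\ge g+2$. So its distance from $x$ is at least three. Hence $j\ge4$, while $L\le9$.
* At $t=1$ we have $L\le\sum_{c\ge3}m_y(c)$. This is $6$ for $g=3$ and $9$ for $g=4$. For $g=4$, the value $9$ requires $m_{x'}(3)=0$, hence distance at least three and $j\ge4$.

For the identity summands, 6.2 requires that the order of $D$ be at most $N+2j-4$. Moreover $(\Lambda^2\mathfrak g)^{\mathfrak g}=0$. Thus only two cases are left, both of order nine.

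**6.7. The case $g=4$, $t=1$, $j=2$.** All constituents of $X$ begin with two equal letters, while $y$ begins with ${-}{+}$. In the spinorial case they do not survive at the same wall, so the group vanishes.

In the Lagrangian case we show that the obstruction itself vanishes. It has the form $\Phi_1\circ\phi$ with $\phi:X\to\theta_gV$. By adjunction, $\phi$ factors through the unit $X\to\theta_gX$. So the obstruction comes from $H_0\mathcal S(\theta_gX,W)$.

Since $\theta_g$ and $\theta_1$ commute, $\theta_gX$ is a summand of $\theta_1\theta_gX$. The words in $T_1\theta_gX$ and the word of $T_1W$ have different parities of minus signs. So their transposed labels have different infinitesimal characters, and by 3.4 there are no non-zero flat operators $\theta_gX\to W$. Thus
$$H_0\mathcal S(\theta_gX,W)=\mathcal H_0(\theta_gX,W).$$
This group vanishes by the estimate at the wall $g$, which gives $L\le4+2$.

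**6.8. The Cartan three-form.** It remains to treat the summand $(\Lambda^3\mathfrak g)^{\mathfrak g}\otimes V\cong V$ of $V^3$. On it, $\partial_1$ is a multiple of $\delta\circ b$. Here $b:V\to V^1$ is $s\mapsto\sum X_i\otimes X^is$, with dual bases of $\mathfrak g$, and $\delta:\mathfrak g\to\Lambda^2\mathfrak g$ is dual to the bracket.

The morphism $C=\partial_1\delta$ lifts a multiple of the Casimir operator of $V^1$. The morphisms $\Phi_2\delta$ and $\partial_2$ are null-homotopies of $\Phi_1C$ and $Cb$. So the obstruction is the Toda bracket
$$\langle\Phi_1,C,b\rangle\in\mathcal H_1(V,W).$$
It has no indeterminacy, because $\mathcal H_1(V^1,W)=0$ by 6.6 and $\mathcal H_1(V,V^1)=0$ by 6.2.

Let $e$ be the projector of $V^1$ onto $\theta_gV$. It commutes with $C$ up to homotopy, so the bracket is the sum of the brackets for $eb$ and $(1-e)b$. The second one equals $\langle\Phi_1(1-e),C,b\rangle$, which is zero by the choice of $\Phi_1$.

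The map $eb$ is homotopic to a multiple of $\iota\circ d$, where $\iota:V_1\to V^1$ is the inclusion of the subobject of $\theta_gV$. Moreover $C\iota$ is null-homotopic. Both statements hold for the flat operators, and they lift by 6.2. So the first bracket factors through
$$\langle\Phi_1,C,\iota\rangle\subset\mathcal H_1(V_1,W).$$
The degrees of $V_1$ and $W$ differ by $8=N+2$, and this group vanishes by 6.2.

Thus all the $\Phi_j$ exist, and every operator displayed in 2.3 has a curved analogue.

**6.9. Proof of Theorem 2.4.** If the height is at most $h_0$, then $D$ is strongly invariant by 5.4 and 3.4, and so (1) and (2) hold.

The operators displayed in 2.3 satisfy (2) by 6.5 and (1) by 6.4–6.8. The formal adjoint of a curved analogue is a curved analogue of the adjoint. The non-zero wall translates of the adjoints again have height at most $h_0$, so the adjoints satisfy (2) as well.

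Conversely, each of (1) and (2) implies that $D\circ\mathsf{act}$ is gaugeable, by 3.5 and 3.1. Then (3) follows from 5.8. The last assertions follow from 5.3, 5.4 and 5.8. ∎
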